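\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Caff{C_{\mathrm{aff}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The converse to Pitman's theorem for $A_1^1$]{A short proof of the converse to Pitman's theorem in a type $A_1^1$ Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux and Herent showed that a space-time Brownian motion is the limit in law of iterated inverse Pitman transforms of the same process conditioned to stay in an affine Weyl chamber. We give a short proof, based on the reversibility of reflected Brownian motion. It requires no representation theory, no approximation by lattice or dihedral models, and no Pitman theorem for the chamber.
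\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Subtracting twice its running minimum from a real Brownian motion produces a Brownian motion conditioned to stay positive. This is Pitman's theorem \cite{pitman}. Biane, Bougerol and O'Connell \cite{bbo,bbobis} extended it to the chamber of any finite Coxeter group, by composing finitely many Pitman transforms. Bougerol and Defosseux \cite{bd} treated the affine group of type $A_1^1$, whose chamber is a cone in space-time. There the transforms must be iterated indefinitely, and the last one must be corrected.

A Pitman transform can be undone once the minimum of the original path is known. Up to sign, this number is called a string coordinate. Defosseux and Herent \cite{dh} proved the corresponding converse for $A_1^1$: if $p+1$ inverse transforms with suitable random string coordinates are applied to the conditioned process, the result converges to an unconditioned Brownian motion as $p\to\infty$. Their proof is the only one we know of. It introduces random walks built from Littelmann paths, establishes their scaling limits, and computes Fourier transforms with Demazure characters. The limit is then identified through several theorems of \cite{bd}, which in turn rest on an approximation by dihedral groups and on \cite{bbobis}.

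We work with Brownian paths throughout, and the proof has three steps. Fix a time $s>0$. First, time reversal shows that after time $s$ the reconstructed path is exactly a Brownian motion with a random starting point, conditioned on one event. Second, the odds against this event are bounded in terms of the probability that a symmetric random walk stays nonnegative, which tends to $0$ with $p$. Third, an exponential martingale shows that the starting point is small when $s$ is small. Apart from the definition of the conditioned process, only textbook facts are used without proof.

Several ingredients come from earlier work. Lemma \ref{burke} is a form of the Brownian Burke theorem of Harrison and Williams \cite{hw} and O'Connell and Yor \cite{oy1}. Its proof by reversibility goes back to Reich, see the survey \cite{oc}, and the idea of iterating it to obtain conditioned processes is that of \cite{oy2,bbo}. Formula \eqref{bessel} is Pitman's theorem with drift, due to Rogers and Pitman \cite{rp}. The cone $\Gamma$ and the inequalities defining $D(t,\lambda)$ below are those of the crystals of $A_1^1$ \cite{littel,nz,bd}. The last proof of \cite{dh} already compares a constraint imposed at all times with the same constraint imposed up to a fixed time, and our measure $Q$ is a continuous version of that idea. What we add is the use of Lemmas \ref{cone} and \ref{wall} and of Proposition \ref{origin} in place of the character computations and of the results of \cite{bd}.

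The theorem is stated in section \ref{statement}, and section \ref{conditioned} recalls the conditioned process. Section \ref{strings} describes the iterated transforms as a chain of reflected paths, and section \ref{reversal} reverses time in this chain. The theorem is proved in section \ref{inverse}.

\section{Statement of the theorem}\label{statement}

Let $\eta(t)=(t,f(t))$, $t\ge0$, where $f$ is continuous and $f(t)/t$ has a limit in $(0,1)$. For $x\ge0$, set
\begin{align*}
I_0^x\eta(t)&=\big(t,f(t)+2\min(x,\inf_{u\ge t}(u-f(u)))\big),\\
I_1^x\eta(t)&=\big(t,f(t)-2\min(x,\inf_{u\ge t}f(u))\big),
\end{align*}
and read the index of $I_k^x$ modulo $2$. Let $B(t)=(t,b_t+t/2)$, with $b$ a standard Brownian motion. Let $A(t)=(t,a_t)$ be the process $B$ conditioned to stay in
$$\Caff=\{(t,\lambda):0<\lambda<t\},$$
as defined in section \ref{conditioned}. Let $\varepsilon_n$, $n\ge0$, be independent exponential variables with parameter $1$, independent of $A$. Put
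$$\xi_{0,p}=\varepsilon_0,\qquad \xi_{k,p}=k\sum_{n=k}^p\frac{2\varepsilon_n}{n(n+1)},\quad 1\le k\le p.$$
These variables are denoted by $\xi_{k,p}(\infty)$ in \cite{dh}, where the following is Theorem 2.1.

\begin{theorem}[Defosseux, Herent]\label{main}
As $p\to\infty$, the finite dimensional distributions of
$$\{I_0^{\xi_{0,p}}\cdots I_p^{\xi_{p,p}}A(t),\ t\ge0\}$$
converge to those of $\{B(t),\ t\ge0\}$.
\end{theorem}

The proof gives a little more. The increments after any positive time converge in total variation (Corollary \ref{tv}), and the convergence in distribution holds in path space (Remark \ref{functional}).

\section{The conditioned Brownian motion}\label{conditioned}

Given a starting time $s$, we write $\Delta f=f-f(s)$ for the increments of a path $f$. We denote by $W$ the law of a Brownian motion with drift $1/2$ which starts from $0$ at time $s$. It is invariant under $w(t)\mapsto t-s-w(t)$.

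The process $A$ is continuous, starts from $(0,0)$, and lies in $\Caff$ at positive times. It is Markovian, and its transitions are the Doob transform of those of $B$, killed on the boundary of $\Caff$, by
$$\varphi_{1/2}(t,\lambda)=e^{-\lambda/2}\sum_{k\in\Z}\sinh(kt+\lambda/2)\,e^{-2(k\lambda+k^2t)},$$
see \cite[Section 2.2]{bd}. Its entrance law will not be needed. For $0<\lambda<s$, let
$$h(s,\lambda)=W\big(0\le\lambda+w(t)\le t\text{ for all }t\ge s\big).$$
Then $h(s,\lambda)=h(s,s-\lambda)>0$. The next lemma is classical, see \cite{doob}.

\begin{lemma}\label{doob}
Let $y(t)$ be either $a_t$ or $t-a_t$. Given $y(s)=\lambda$, the law of $\Delta y$ on $[s,\infty)$ is $W$ conditioned on the event defining $h(s,\lambda)$.
\end{lemma}

\begin{proof}
Expanding the hyperbolic sine gives
$$2\varphi_{1/2}(t,\lambda)=\sum_{n\in\Z}(-1)^ne^{-\frac{n(n+1)}2\lambda-\frac{n(n-1)}2(t-\lambda)}.$$
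This function is harmonic for $B$ and bounded on $\{t\ge s,\ 0\le\lambda\le t\}$. It vanishes on both walls, and tends to $1$ when $\lambda$ and $t-\lambda$ go to infinity. Since Brownian motion crosses a wall as soon as it touches it, optional stopping gives $2\varphi_{1/2}=h$. This proves the lemma for $a_t$, and the other case follows from the symmetry of $W$.
\end{proof}

\section{Pitman transforms and string coordinates}\label{strings}

Fix $p\ge2$ and $0\le s<T<\infty$.

\begin{definition}
A pair $(y,x)$ of continuous real functions on an interval is \emph{reflected} if $q=y+x$ is nonnegative, and $x$ is nondecreasing and constant on every interval where $q>0$. We then write $r=y+2x$.
\end{definition}

By Skorokhod's lemma \cite[Lemma VI.2.1]{ry}, a continuous path $y$ on $[s,T]$ and a number $x(s)\ge-y(s)$ determine a unique reflected pair, with
\begin{equation}\label{forward}
x(t)=\max\big(x(s),-\min_{s\le u\le t}y(u)\big).
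\end{equation}
Read backwards in time, $(r,-x)$ is also a reflected pair. So a continuous path $r$ and a number $x(T)\le r(T)$ likewise determine a unique reflected pair, with
\begin{equation}\label{backward}
x(t)=\min\big(x(T),\min_{t\le u\le T}r(u)\big).
\end{equation}

\begin{definition}
A \emph{chain} consists of reflected pairs $(y_0,x_0),\dots,(y_p,x_p)$ and a path $y_{p+1}$ such that
$$y_{k+1}(t)=t-r_k(t),\qquad 0\le k\le p.$$
Its string coordinates at time $t$ form the vector $x(t)=(x_0(t),\dots,x_p(t))$.
\end{definition}

With the conventions $x_{p+1}=0$ and $q_{p+1}=y_{p+1}$, every chain satisfies
\begin{equation}\label{qq}
q_k(t)+q_{k+1}(t)=t+x_{k+1}(t)-x_k(t),\qquad 0\le k\le p.
\end{equation}
Solving these equations expresses $q_k(t)$ as an affine function $q_k(t,\lambda,z)$ of $t$, $\lambda=y_{p+1}(t)$ and $z=x(t)$. Let
$$D(t,\lambda)=\{z\in\R^{p+1}:q_k(t,\lambda,z)\ge0\text{ for }0\le k\le p\}.$$
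Applying \eqref{forward} for increasing $k$, or \eqref{backward} for decreasing $k$, we see that the chains on $[s,T]$ with $y_{p+1}(s)=\lambda$ are parametrized by either of the following:
\begin{itemize}
\item their \emph{initial data} $(x(s),\Delta y_0)$, subject only to $x(s)\in D(s,\lambda)$;
\item their \emph{final data} $(x(T),\Delta y_{p+1})$, subject only to $x(T)\in D(T,y_{p+1}(T))$.
\end{itemize}
The first parametrization is also valid on $[s,\infty)$. Moreover, if $y_{p+1}(t)/t\to1/2$ and $z\in\R^{p+1}$, the formulas
$$x_k(t)=\min\big(z_k,\inf_{u\ge t}r_k(u)\big),\qquad k=p,\dots,0,$$
define a chain on $[s,\infty)$ with $x(t)=z$ for all large $t$. We call it the chain \emph{ending at} $(z,y_{p+1})$.

This is the construction of Theorem \ref{main}. Indeed, write $I_k^{\xi_{k,p}}\cdots I_p^{\xi_{p,p}}A(t)=(t,f_k(t))$ and $f_{p+1}=a$, and set
$$y_k(t)=t-f_k(t)\ \text{ for even }k,\qquad y_k(t)=f_k(t)\ \text{ for odd }k.$$
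By the definition of $I_0$ and $I_1$, these are the paths of the chain on $\R_+$ ending at $(\xi,y_{p+1})$, where $\xi=(\xi_{0,p},\dots,\xi_{p,p})$. Under $\P$, the letters $y_k,x_k,r_k$ will always refer to this chain, whose dependence on $p$ is left implicit. We have to show that $y_0$ converges to a Brownian motion with drift $1/2$.

For $z\in\R^{p+1}$, set $z_{p+1}=0$, $\sigma(z)=z_0+\dots+z_p$ and
$$c_k(z)=(k+1)z_k-kz_{k+1},\qquad \Gamma=\{z:c_k(z)\ge0\text{ for }0\le k\le p\}\subset\R_+^{p+1}.$$
We have $c_0(\xi)=\varepsilon_0$, $c_k(\xi)=2\varepsilon_k$ for $1\le k\le p$, and $\sigma(\xi)=\varepsilon_0+\dots+\varepsilon_p$. Hence the law of $\xi$ is
\begin{equation}\label{mu}
\mu_p(dz)=\kappa_p\,e^{-\sigma(z)}1_\Gamma(z)\,dz
\end{equation}
for some constant $\kappa_p$. Subtracting two consecutive equations \eqref{qq} gives the identity on which the next two lemmas rest:
\begin{equation}\label{key}
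c_k-c_{k-1}=k\,(q_{k-1}-q_{k+1}),\qquad 1\le k\le p.
\end{equation}

\begin{lemma}\label{cone}
Consider a chain on $[s,T]$.
\begin{enumerate}
\item[(i)] If $x(s)\in\Gamma$, then $x(t)\in\Gamma$ for all $t$.
\item[(ii)] If $x(T)\in\Gamma$ and $0\le y_{p+1}(t)\le t$ for all $t$, then $x(t)\in\Gamma$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_k$ for the continuous function $t\mapsto c_k(x(t))$.

(i) The functions $c_0=x_0$ and $c_p=(p+1)x_p$ are nondecreasing, hence nonnegative. Let $1\le k<p$ and suppose that $c_{k-1}\ge0$ on $[s,T]$. On an interval where $c_k<0$, identity \eqref{key} gives $q_{k+1}>q_{k-1}\ge0$. There $x_{k+1}$ is constant, so $c_k$ is nondecreasing. As $c_k(s)\ge0$, it never becomes negative.

(ii) Since $r_p(t)=t-y_{p+1}(t)\ge0$, formula \eqref{backward} gives $c_p\ge0$. Let $1\le k\le p$ and suppose that $c_k\ge0$ on $[s,T]$. On an interval where $c_{k-1}<0$, identity \eqref{key} gives $q_{k-1}>q_{k+1}\ge0$. There $x_{k-1}$ is constant, so $c_{k-1}$ is nonincreasing. As $c_{k-1}(T)\ge0$, it is never negative.
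\end{proof}

In particular, under $\P$ all the $x_k$ are nonnegative. So $y_{k+1}(0)=0$ forces $0\le x_k(0)\le r_k(0)=0$ and $y_k(0)=0$. By induction, $y_0(0)=0$.

\begin{lemma}\label{wall}
The numbers $\gamma_p=\sup\{\mu_p(D(t,\lambda)):t\ge0,\ \lambda\le0\}$ tend to $0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and let $p\ge2n$. Dividing \eqref{key} by $k$ and summing over $k=p,p-2,\dots,p-2i$, we get
$$q_{p-2i-1}(t,\lambda,\xi)=\lambda+\sum_{j=0}^i\frac{2(\varepsilon_{p-2j}-\varepsilon_{p-2j-1})}{p-2j},\qquad 0\le i<n.$$
Hence, if $\zeta_0,\zeta_1,\dots$ are independent copies of $\varepsilon_1-\varepsilon_0$,
$$\gamma_p\le\P\Big(\sum_{j=0}^i\frac{p}{p-2j}\,\zeta_j\ge0\text{ for all }i<n\Big).$$
Thus $\limsup_p\gamma_p\le\P(\zeta_0+\dots+\zeta_i\ge0\text{ for all }i<n)$. This bound tends to $0$ as $n\to\infty$, because a nondegenerate symmetric random walk almost surely takes negative values.
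\end{proof}

\section{Brownian paths and time reversal}\label{reversal}

For $\rho\in\R$, the reflected pairs on $[s,T]$ with $r(s)=\rho$ are parametrized by $(x(s),\Delta y)$ with $x(s)\le\rho$. They are also parametrized by $(x(T),\Delta r)$ with $x(T)\le r(T)$.

\begin{lemma}\label{burke}
On the set of reflected pairs on $[s,T]$ with $r(s)=\rho$, one has the equality of measures
$$e^{-x(s)}\,dx(s)\,W(d\Delta y)=e^{-x(T)}\,dx(T)\,W(d\Delta r).$$
\end{lemma}

\begin{proof}
Let $W^0$ be the Wiener measure without drift. Under $dx(s)\,W^0(d\Delta y)$, the path $q$ is a reflected Brownian motion whose initial value $\rho-x(s)$ is distributed according to the Lebesgue measure on $\R_+$. Its transition density is symmetric, so its distribution is invariant under $q\mapsto q(s+T-\cdot)$. Almost everywhere, $\Delta x$ is the local time
$$\Delta x(t)=\lim_{\eta\to0}\frac1{2\eta}\int_s^t1_{\{q(u)<\eta\}}\,du,$$
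so $\Delta y=\Delta q-\Delta x$ is a functional of $q$. Evaluated at the reversed path, this functional gives $r(s+T-\cdot)-r(T)$. Hence $(q(T),r(s+T-\cdot)-r(T))$ has the same distribution as $(q(s),\Delta y)$. As $W^0$ is invariant under $w\mapsto w(s+T-\cdot)-w(T)$, so does $(q(T),\Delta r)$. Since $x(T)=\rho+\Delta r(T)-q(T)$, this means that
$$dx(s)\,W^0(d\Delta y)=dx(T)\,W^0(d\Delta r).$$
Now multiply by $e^{-x(s)+\Delta y(T)/2}=e^{-x(T)+\Delta r(T)/2}$ and apply the Cameron--Martin formula.
\end{proof}

\begin{prop}\label{tandem}
On the set of chains on $[s,T]$ with $y_{p+1}(s)=\lambda$, one has
$$e^{-\sigma(x(s))}\,dx(s)\,W(d\Delta y_0)=e^{-\sigma(x(T))}\,dx(T)\,W(d\Delta y_{p+1}).$$
\end{prop}

\begin{proof}
We go from the initial to the final data through
$$Z_k=\big(x_0(T),\dots,x_{k-1}(T),x_k(s),\dots,x_p(s);\ \Delta y_k\big),\qquad 0\le k\le p+1,$$
each of which determines the chain. The step from $Z_k$ to $Z_{k+1}$ replaces $(x_k(s),\Delta y_k)$ by $(x_k(T),\Delta y_{k+1})$, where $\Delta y_{k+1}(t)=t-s-\Delta r_k(t)$. The number $\rho=r_k(s)$ depends only on $\lambda$ and on $x_{k+1}(s),\dots,x_p(s)$, which this step leaves untouched. By Lemma \ref{burke}, the symmetry of $W$ and Fubini's theorem, each step preserves the measure $e^{-\sigma(z)}\,dz\,W(dw)$.
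\end{proof}

\section{An inverse Pitman's theorem}\label{inverse}

\subsection{Convergence of the increments}

Let $0<\lambda<s$. Let $Q=Q_{s,\lambda}$ be the finite measure on chains on $[s,\infty)$ with $y_{p+1}(s)=\lambda$ under which the initial data are distributed according to
$$1_{D(s,\lambda)}(z)\,\mu_p(dz)\,W(dw).$$
Let $S$ be the event that $0\le y_{p+1}(t)\le t$ for all $t\ge s$.

\begin{prop}\label{conditioning}
For every event $E$ concerning the chain on $[s,\infty)$,
$$Q(E\cap S)=h(s,\lambda)\,\P(E\mid y_{p+1}(s)=\lambda).$$
Moreover $Q(S^c)\le\gamma_p$.
\end{prop}

\begin{proof}
Let $Q^T$ be the measure on chains on $[s,T]$ with $y_{p+1}(s)=\lambda$ under which the final data are distributed according to
$$1_{D(T,\lambda+w(T))}(z)\,\mu_p(dz)\,W(dw).$$
Let $S_T$ be the event that $0\le y_{p+1}(t)\le t$ on $[s,T]$. By \eqref{mu}, on $[s,T]$ the measures $Q$ and $Q^T$ have densities $\kappa_p1_\Gamma(x(s))$ and $\kappa_p1_\Gamma(x(T))$ with respect to the measure of Proposition \ref{tandem}. Lemma \ref{cone} therefore shows that, for events concerning $[s,T]$,
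\begin{equation}\label{compare}
Q\le Q^T,\qquad\text{with equality on }S_T.
\end{equation}

Let $E$ concern a bounded time interval, and let $T\to\infty$ in $Q(E\cap S_T)=Q^T(E\cap S_T)$. The left side tends to $Q(E\cap S)$. The right side is an integral against $\mu_p\otimes W$. For almost every $(z,w)$, the chain ending at $(z,\lambda+w)$ has $x(T)=z$ for all large $T$. For such $T$ we have $z\in D(T,\lambda+w(T))$, and the restriction of this chain to $[s,T]$ is the chain with final data $(z,w)$. By dominated convergence, the right side tends to
$$(\mu_p\otimes W)\big(\text{the chain ending at }(z,\lambda+w)\text{ belongs to }E\cap S\big).$$
By Lemma \ref{doob} and the independence of $\xi$ and $A$, this equals $h(s,\lambda)\,\P(E\mid y_{p+1}(s)=\lambda)$. A monotone class argument extends the identity to all $E$.

Under $Q$ we have $t-y_{p+1}(t)=q_p(t)+x_p(t)\ge0$. So $S$ can only fail if $y_{p+1}$ takes a negative value. Given $s<t_1<\dots<t_n$, let $E_j$ be the set of paths for which $t_j$ is the first of these times with a negative value. By \eqref{compare} with $T=t_j$ and the definition of $\gamma_p$,
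$$Q(y_{p+1}\in E_j)\le Q^{t_j}(y_{p+1}\in E_j)\le\gamma_p\,W(\lambda+w\in E_j).$$
The sets $E_j$ are disjoint, so $Q(y_{p+1}(t_j)<0\text{ for some }j)\le\gamma_p$. It remains to let $\{t_1,\dots,t_n\}$ increase to a dense subset of $(s,\infty)$.
\end{proof}

Normalize each $Q_{s,\lambda}$ to a probability, and let $\hat\P_s$ be the mixture of these probabilities when $\lambda$ has the law of $y_{p+1}(s)$ under $\P$. Under $\hat\P_s$, the path $\Delta y_0$ has law $W$ and is independent of $(y_{p+1}(s),x(s))$.

\begin{coro}\label{tv}
For every event $E$ concerning the chain on $[s,\infty)$,
$$|\P(E)-\hat\P_s(E)|\le\delta_p(s):=\E\Big(\frac{\gamma_p}{\gamma_p+h(A(s))}\Big),$$
and $\delta_p(s)\to0$ as $p\to\infty$. In particular, the law of $\Delta y_0$ on $[s,\infty)$ converges to $W$ in total variation.
\end{coro}

\begin{proof}
By Proposition \ref{conditioning}, $\P(\,\cdot\mid y_{p+1}(s)=\lambda)$ is obtained from the normalized measure $Q_{s,\lambda}$ by conditioning on $S$, whose complement has probability at most $\gamma_p/(\gamma_p+h(s,\lambda))$. We integrate in $\lambda$, noting that $h(s,y_{p+1}(s))=h(A(s))>0$. The convergence follows from Lemma \ref{wall} and dominated convergence.
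\end{proof}

\subsection{The behavior near the origin}

It remains to exclude a jump at time $0$ in the limit. Since $x_0\ge0$ and $q_0\ge0$, we have $|y_0|\le r_0$, so it is enough to bound $r_0(s)$.

\begin{prop}\label{origin}
For $s,\eta>0$, one has $\displaystyle\limsup_{p\to\infty}\P(r_0(s)>\eta)\le3(e^s-1)/\eta^2$.
\end{prop}

\begin{proof}
Let $R=r_0(s)$ and
$$N_t=e^{-t}\big(1+2\cosh r_0(t)\big),\qquad t\ge s.$$
We estimate the tail of $\sup N$ under $\P$, and compute it under $\hat\P_s$.

Under $\P$ we have $r_0(t)-t=-y_1(t)\le x_1(t)\le\xi_{1,p}$, so $N_t\le e^{\xi_{1,p}}+2$. Conditioning on $\xi_{1,p}-\varepsilon_1$, which is independent of $\varepsilon_1$, we get for $v>2$
\begin{equation}\label{tail}
\P(\sup N\ge v)\le\frac{\E(e^{\xi_{1,p}-\varepsilon_1})}{v-2}=\frac1{v-2}\prod_{n=2}^p\frac{n(n+1)}{(n-1)(n+2)}\le\frac3{v-2}.
\end{equation}

Under $\hat\P_s$, condition on $y_{p+1}(s)$ and $x_1(s),\dots,x_p(s)$. This fixes $R$, and $x_0(s)$ has a density proportional to $e^{-x}$ on $[0,R]$. By \eqref{backward}, the condition $x_0(s)\ge0$ means that $x_0(T)\ge0$ and $r_0\ge0$ on $[s,T]$. Applying Lemma \ref{burke} and integrating $x_0(T)$ over $[0,r_0(T)]$, we find that the law of $r_0$ on $[s,T]$ has density
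\begin{equation}\label{bessel}
1_{\{r\ge0\text{ on }[s,T]\}}\,\frac{1-e^{-r(T)}}{1-e^{-R}}
\end{equation}
with respect to the law of $r=R+w$ under $W$. Now
$$e^{-t}(1+2\cosh r(t))(1-e^{-r(t)})=e^{r(t)-t}-e^{-2r(t)-t}$$
is a martingale under $W$, and it vanishes when $r$ hits $0$. Hence $N$ is a positive continuous martingale under $\hat\P_s$, in the filtration of $r_0$. It tends to $0$, since $r_0(t)/t\to1/2$ by \eqref{forward}. Stopping it when it reaches $[v,\infty)$ gives Doob's maximal identity
$$v\,\hat\P_s(\sup N\ge v)=\hat\E_s\min(v,N_s).$$

We have $N_s\ge e^{-s}(3+R^2)$. For $v\ge3+\eta^2$, the last identity, \eqref{tail} and Corollary \ref{tv} thus give
$$e^{-s}\big(3+\eta^2\,\hat\P_s(R>\eta)\big)\le\frac{3v}{v-2}+v\,\delta_p(s).$$
Let $p\to\infty$ and then $v\to\infty$. By Corollary \ref{tv}, we may replace $\hat\P_s$ by $\P$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
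Recall that $y_0(0)=0$. For $0<s<t_1<\dots<t_n$, write
$$y_0(t_i)=y_0(s)+\Delta y_0(t_i),\qquad 1\le i\le n.$$
By Corollary \ref{tv}, as $p\to\infty$ the vector $(\Delta y_0(t_i))_i$ converges in law to $(b_{t_i-s}+(t_i-s)/2)_i$. The latter tends to $(b_{t_i}+t_i/2)_i$ as $s\to0$. By Proposition \ref{origin}, for every $\eta>0$,
$$\lim_{s\to0}\limsup_{p\to\infty}\P(|y_0(s)|>\eta)=0.$$
So the finite dimensional distributions of $y_0$ converge to those of $\{b_t+t/2,\ t\ge0\}$. The process in the theorem is $(t,t-y_0(t))$, and $\{t/2-b_t,\ t\ge0\}$ has the same law as $\{b_t+t/2,\ t\ge0\}$.
\end{proof}

\begin{remark}\label{functional}
The convergence also holds in distribution for the topology of uniform convergence on compact sets. The argument just given applies once $|y_0(s)|$ is replaced by $\sup_{u\le s}|y_0(u)|$, which is at most $s+x_1(s)$ because $r_0(u)\le u+x_1(u)$.

To bound this quantity, condition under $\hat\P_s$ on $y_{p+1}(s)$ and $x_2(s),\dots,x_p(s)$. This fixes $q_2(s)\ge0$ and $M=2s-y_2(s)$. We have $R=y_2(s)+2x_1(s)$, and the constraints $c_1\ge0$ and $q_1\ge0$ read $q_2(s)\le R\le M$. On this interval, $R$ has a density proportional to $g(u)=e^{-u/2}(1-e^{-u})$. So when $M>2\eta$, the conditional probability that $R>\eta$ is at least $\theta=\int_\eta^{2\eta}g\big/\int_0^\infty g>0$. Since $q_1\ge0$ also gives $s+x_1(s)\le M$, we obtain
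$$\hat\P_s(s+x_1(s)>2\eta)\le\hat\P_s(R>\eta)/\theta,$$
and Corollary \ref{tv} and Proposition \ref{origin} conclude.
\end{remark}

\end{document}
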